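\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\eps{\varepsilon}

\begin{document}

\title{Sharp growth law and scaling limits for stochastic porous media equations with general monotone nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. We determine, up to absolute constants, the time averaged mean size of the solution of the porous media equation on $\Z^d$ with spatially homogeneous additive noise. One formula covers every nondecreasing nonlinearity, every symmetric random walk generator, every nonnegative noise covariance, and all dimensions and times. In particular, whether the solution stays bounded does not depend on the nonconstant nonlinearity. For white noise in dimension one and for long range noise in any dimension, under a doubling condition, we then find all the scaling limits and their exact domains of attraction. Only one of these limits is Gaussian.

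\section{Introduction}

We study the long time behaviour of porous media equations with additive noise in infinite volume, on the lattice,
\begin{equation}
\label{e1.1}
dh(t)=\cL\psi(h(t))\,dt+dB(t)\quad\mbox{in }\Z^d,\qquad h(0)=0,
\end{equation}
and in the continuum,
\begin{equation}
\label{e1.2}
dX(t)\in\Delta\Psi(X(t))\,dt+dW(t)\quad\mbox{in }\R^d,\qquad X(0)=0.
\end{equation}
Here $\cL$ generates a symmetric random walk, $\psi$ is a nondecreasing function, $\Psi$ is a maximal monotone graph, and $B$, $W$ are spatially homogeneous Wiener processes.

Barbu, Da Prato and R\"ockner \cite{BDR} showed that in a bounded domain, with smooth noise, well-posedness requires little more than monotonicity. The graph may jump and may grow arbitrarily fast, provided it is onto and satisfies a symmetry condition at infinity. Other parts of the theory treat general operators \cite{RRW}, the whole space with multiplicative noise \cite{BRR}, the sign nonlinearity of self-organized criticality \cite{GR}, and stability with respect to $\Psi$ \cite{GT}; see also \cite{book}. Ba\v nas, Gess and Neu{\ss} \cite{BGN} derived the equation with space-time white noise on an interval from the Zhang sandpile with suitably tuned parameters. In these works the solution lives in a Hilbert space of $H^{-1}$ type. With homogeneous noise in infinite volume it does not, and the first question is how large it becomes.

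For linear $\psi$ one has the Gaussian model of Edwards and Wilkinson \cite{EW}, where everything is explicit. For odd $\psi$ growing like $r^m$, $m>0$, and white noise, Bernard, Fedorenko, Le Doussal and Rosso \cite{BFLR} used a functional renormalization group and simulations to predict that in $d=1$ the solution grows like $t^{1/(m+3)}$, with roughness exponent $1/(m+1)$ and dynamic exponent $(m+3)/(m+1)$. We know of no published proof.

Our main result, Theorem \ref{tA}, answers the question for all monotone nonlinearities at once. Let $-\lambda$ be the symbol of $\cL$ and $\mu$ the spectral measure of $B$. If $\psi(r)=\nu r$, the variance of $h(t,0)$ is comparable to $\int(t^{-1}+\nu\lambda)^{-1}d\mu$. Replacing a general $\psi$ by its secant at the unknown size $A$ of the solution suggests the equations
\begin{equation}
\label{e1.3}
A^2=\int\frac{\mu(dk)}{t^{-1}+\nu\lambda(k)},\qquad \nu=\frac{\psi(A)-\psi(-A)}{A}.
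\end{equation}
We prove that their root $A=A(t)$ satisfies
$$
2^{-27}A(t)\le\frac1t\int_0^t\E|h(s,0)|\,ds\le 7A(t)
$$
whenever the covariance of the noise is nonnegative. No continuity, growth, surjectivity or symmetry of $\psi$ is needed. Theorem \ref{tC} then classifies the scaling limits. They are solutions of \eqref{e1.2}, which we construct in Theorem \ref{tB}. The three exponents above are a special case. Our estimates concern the first moment, and we do not discuss the multiscaling of higher moments also predicted in \cite{BFLR}.

The upper bound comes from an exact balance law for two-point functions, analogous to the K\'arm\'an--Howarth relation of turbulence. The lower bound is harder: $\psi(h)$ need not be integrable, and in critical cases such as $d=2$ no single length scale carries the fluctuations. We correlate a truncated local average of $h$ with a bounded process driven by the same noise, an interacting diffusion of stepping stone type \cite{SS}. In the continuum we use a stationary version of the Brezis--Ekeland principle \cite{BE}; earlier stochastic versions are in \cite{BR,BG}. The use of the Fenchel identity and of weak compactness in $L^1$ follows \cite{BDR}.

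\subsection{Notations}

A family of random fields is {\em stationary} if its joint law is invariant under translations in space. For such a field $f$ we write $\E f$ for $\E f(0)$, and $m_f$ for its spectral measure, defined by $\E[f(x)f(0)]=\int e^{ik\cdot x}m_f(dk)$. The letter $K$ denotes finite constants which may change from line to line.

A nondecreasing function is identified with the maximal monotone graph obtained by filling its jumps. All graphs $\Psi$ have domain $\R$ and satisfy $0\in\Psi(0)$. The potential $j(r)=\int_0^r\Psi$ and its convex conjugate $j^*$ are nonnegative, and
\begin{equation}
\label{e1.4}
j(r)+j^*(y)\ge ry,\quad\mbox{with equality if and only if }y\in\Psi(r).
\end{equation}
We write $\psi_n\to\Psi$ if $\psi_n(r)\to\Psi(r)$ wherever $\Psi$ is single valued. The potentials $j_n$ then converge to $j$ locally uniformly. The Yosida approximations $\psi_n=n(1-(1+\Psi/n)^{-1})$ are Lipschitz and nondecreasing, and satisfy $|\psi_n|\le|\Psi|$, $\psi_n\to\Psi$ and $j_n\uparrow j$.

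We fix an even smooth probability density $\rho$ supported in the unit ball of $\R^d$, and set $f^\delta=f*\delta^{-d}\rho(\cdot/\delta)$. Finally, $\cH=H^{-d-3}_{loc}(\R^d)$.

\section{The main results}

\subsection{Hypotheses}

\noindent $(H_1)$ {\it $\cL f(x)=\sum_yp(y)(f(x+y)-f(x))$, where $p:\Z^d\to[0,\infty)$ is even and summable. We set $\lambda(k)=\sum_yp(y)(1-\cos k\cdot y)$.}\medskip

\noindent $(H_2)$ {\it $B$ is centred Gaussian, with $\E[B(t,x)B(s,y)]=(t\wedge s)Q(x-y)$, where $Q(x)=\int e^{ik\cdot x}\mu(dk)\ge0$ and $Q(0)>0$.}\medskip

\noindent $(H_3)$ {\it $\psi:\R\to\R$ is nondecreasing and $\psi(0)=0$.}\medskip

The condition $\psi(0)=0$ is only a normalization. We put
$$
\omega(a)=\psi(a)-\psi(-a),\qquad G(\kappa)=\int\frac{\mu(dk)}{\kappa+\lambda(k)}.
$$
Since $\omega$ may jump, we define the root of \eqref{e1.3} by
\begin{equation}
\label{e2.1}
A(t)=\inf\Big\{a>0:\ \int\frac{\mu(dk)}{a^2/t+a\,\omega(a)\lambda(k)}\le1\Big\}.
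\end{equation}
The integral decreases strictly from $+\infty$ to $0$, so $0<A(t)<\infty$.

\begin{Definition}
\label{d2.1}
The solution of \eqref{e1.1} is the limit in $L^1(\Omega)$, for each $(t,x)$, of the solutions corresponding to Lipschitz functions $\psi_n\to\psi$ which satisfy $(H_3)$.
\end{Definition}

By Lemma \ref{l3.2} the limit exists and does not depend on the sequence. If $\psi$ has polynomial growth, it solves \eqref{e1.1} in the ordinary sense. The following theorem is our main result.

\begin{Theorem}
\label{tA}
Under $(H_1)$, $(H_2)$, $(H_3)$, for every $t>0$,
\begin{equation}
\label{e2.2}
2^{-27}A(t)\le\frac1t\int_0^t\E|h(s)|\,ds\le7A(t),\qquad \E|h(t)|\le14A(t).
\end{equation}
If $\psi$ is not constant, then $\sup_t\E|h(t)|<\infty$ if and only if $\int\lambda^{-1}d\mu<\infty$.
\end{Theorem}

For equation \eqref{e1.2} we assume the following.\medskip

\noindent $(H_4)$ {\it $|\Psi(r)|\le K(1+|r|^N)$ for some $K,N\ge1$, and $W$ is a spatially homogeneous Wiener process whose spectral measure $\mu_W$ satisfies Dalang's condition \cite{Da}, $\int(1+|k|^2)^{-1}\mu_W(dk)<\infty$.}\medskip

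This is the condition under which the linear equation has a function valued solution. As $\Psi$ need not be onto, we do not require $X$ to be a function.

\begin{Definition}
\label{d2.3}
A process $X$ with continuous paths in $\cH$ is a solution of \eqref{e1.2} if there is a random field $\eta$ with the following properties. The pair $(\eta,W)$ is stationary, and $\eta\in L^q(\Omega\times(0,t)\times(0,1)^d)$ for some $q>1$ and all $t$. With $V(t)=\int_0^t\eta\,ds$ one has $X=W+\Delta V$. For every $t$, $\limsup_{\delta\to0}I_\delta(t)\le0$, where
\begin{equation}
\label{e2.3}
I_\delta(t)=\frac12\E|\nabla V^\delta(t)|^2+\E\int_0^t\big(j(X^\delta)+j^*(\eta^\delta)-\eta^\delta W^\delta\big)ds.
\end{equation}
\end{Definition}

Formally $I_\delta(t)=\E\int_0^t(j(X^\delta)+j^*(\eta^\delta)-X^\delta\eta^\delta)ds$, so by \eqref{e1.4} the last condition expresses that $\eta\in\Psi(X)$. Adding the same constant to $\Psi$ and to $\eta$ changes neither $X$ nor $I_\delta$.

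\begin{Theorem}
\label{tB}
Under $(H_4)$ equation \eqref{e1.2} has a unique solution $X=\mathcal S_\Psi(W)$, and $X$ is adapted to the filtration of $W$. If $\Psi$ is onto, then $X$ is a locally integrable function and one can choose $\eta\in\Psi(X)$ a.e.
\end{Theorem}

Our last hypothesis concerns scaling limits.\medskip

\noindent $(H_5)$ {\it $\cL$ is the nearest neighbour Laplacian, $p(y)=1_{\{|y|=1\}}$. The function $\psi$ is not constant and $\limsup_{a\to\infty}\omega(2a)/\omega(a)<\infty$. Moreover one of the following holds.

{\rm(a)} $d=1$ and $\sum_xQ(x)=1$. Then we set $\gamma=1$ and let $\partial_tW$ be space-time white noise.

{\rm(b)} $|x|^\gamma Q(x)\to1$ as $|x|\to\infty$, with $0<\gamma<\min(2,d)$. Then we let $W$ have covariance $(t\wedge s)|x-y|^{-\gamma}$.}\medskip

For a large height $a$ we define a length, a time and a rescaled solution by
\begin{equation}
\label{e2.4}
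\ell_a=(a\,\omega(a))^{1/(2-\gamma)},\quad T_a=a^2\ell_a^\gamma,\quad X_a(t,x)=a^{-1}h(T_at,\lfloor\ell_ax\rfloor).
\end{equation}

\begin{Theorem}
\label{tC}
Assume $(H_2)$, $(H_3)$, $(H_5)$.

{\rm(i)} $\E|h(t)|\asymp A(t)$ as $t\to\infty$, without averaging in time.

{\rm(ii)} $X_a$ converges in law in $C([0,\infty);\cH)$ as $a\to\infty$ if and only if $\omega$ is regularly varying of some index $m\ge0$ and, when $m>0$, the limit $c=\lim_{a\to\infty}\psi(a)/\omega(a)\in[0,1]$ exists. The limit is $X=\mathcal S_\Psi(W)$, where
\begin{equation}
\label{e2.5}
\Psi(r)=c\,r_+^m-(1-c)\,r_-^m\quad(m>0),\qquad\Psi=\tfrac12\,{\rm sign}\quad(m=0).
\end{equation}

{\rm(iii)} For every $b>0$ the processes $X(b^zt,bx)$ and $b^\alpha X(t,x)$ have the same law, where
$$
\alpha=\frac{2-\gamma}{m+1},\qquad z=\gamma+2\alpha.
$$

{\rm(iv)} Different graphs in \eqref{e2.5} give different laws. The process $X$ is Gaussian if and only if $m=1$ and $c=1/2$.
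\end{Theorem}

The three theorems are proved in Sections 3, 4 and 5.

\begin{Remark}
\em For independent noises, Theorem \ref{tA} says that $h$ stays bounded in $L^1$ exactly when the random walk is transient. For the nearest neighbour walk, $G(\kappa)$ is of order $\kappa^{-1/2}$ if $d=1$ and of order $\log(1/\kappa)$ if $d=2$, as $\kappa\to0$. This gives the following orders of $A(t)$ as $t\to\infty$.
$$
\begin{array}{c|cccc}
\omega(a)&1&\log a&a^m&e^a\\ \hline
d=1&t^{1/3}&(t/\log t)^{1/3}&t^{1/(m+3)}&\log t\\
d=2&\log t&\log t/\log\log t&(\log t)^{1/(m+1)}&\log\log t
\end{array}
$$
\end{Remark}

\begin{Remark}
\em All bounded nonconstant $\psi$ have the same scaling limit. Among them is the Heaviside function of the Bak--Tang--Wiesenfeld model. In case (a) the exponents of this class are $\alpha=1$, $z=3$. The Zhang nonlinearity $\psi(r)=r1_{\{r>1\}}$ has $m=c=1$. Its limit has the exponents of the linear equation but is not Gaussian.
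\end{Remark}

\section{Proof of Theorem \ref{tA}}

The sign condition $Q\ge0$ is used only in Subsection 3.4. For a stationary square integrable pair $(f,g)$ we have $\E\,\cL f=0$ and
\begin{equation}
\label{e3.1}
\E[f\cL g]=-\frac12\sum_yp(y)\,\E[(f(y)-f(0))(g(y)-g(0))].
\end{equation}

\subsection{A-priori estimates}

In this subsection $\psi$ is Lipschitz. Picard iteration gives a unique adapted solution with moments bounded in $x$, and $(h,B)$ is stationary. Put $\eta=\psi(h)$. By \eqref{e3.1}, $\E[\phi(h)\cL\eta]\le0$ for nondecreasing $\phi$ of polynomial growth. It\^o's formula for $h^{2n}$ therefore gives, by induction,
\begin{equation}
\label{e3.2}
\E h(t)^{2n}\le\E B(t)^{2n},\qquad n\ge1.
\end{equation}
For $n=1$ it also gives
\begin{equation}
\label{e3.3}
\sum_yp(y)\,\E\int_0^t(h(y)-h(0))(\eta(y)-\eta(0))\,ds\le Q(0)t.
\end{equation}

Suppose two solutions $h,\tilde h$ have the same forcing at a site during $[s,t]$. There $h-\tilde h$ is absolutely continuous in time. Since ${\rm sign}(h-\tilde h)(\eta-\tilde\eta)=|\eta-\tilde\eta|$, we get at that site Kato's inequality
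\begin{equation}
\label{e3.4}
|h-\tilde h|(t)\le|h-\tilde h|(s)+\cL\int_s^t|\eta-\tilde\eta|\,dr.
\end{equation}
For a stationary pair, $\E|h-\tilde h|$ is thus nonincreasing. Set
$$
M(t)=\E|h(t)|,\qquad\overline M(t)=\frac1t\int_0^tM(s)\,ds.
$$
Taking for $\tilde h$ the solution restarted from $0$ at time $s$, we find $M(t)\le M(s)+M(t-s)$. Averaging over $s$ yields
\begin{equation}
\label{e3.5}
M(t)\le2\overline M(t).
\end{equation}

For $\kappa>0$ let $P=\kappa(\kappa-\cL)^{-1}$. This is convolution with an even probability $\pi$, and $\cL P=\kappa(P-1)$. Define $\bar h=Ph$, $\bar\eta=P\eta$ and
$$
\Gamma=P(h\eta)-\bar h\bar\eta,\qquad\Gamma'=\Gamma+(h-\bar h)(\eta-\bar\eta).
$$
Both fields are nonnegative. Indeed, $\Gamma(x)$ is the covariance of $h$ and $\psi(h)$ under $\pi(\cdot-x)$, and $\Gamma'(x)=\sum_y\pi(y-x)(h(y)-h(x))(\eta(y)-\eta(x))$.

\begin{Lemma}
\label{l3.1}
For all $s\ge0$,
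$$
\E\bar h(s)^2\le\E[hPh](s)\le s\kappa G(\kappa),\quad\E\int_0^s\Gamma\,dr\le sG(\kappa),\quad\E\int_0^s\Gamma'\,dr\le sG(\kappa).
$$
\end{Lemma}
{\bf Proof}. By stationarity, $\E\Gamma'=2\E[h(1-P)\eta]$ and $\E\Gamma=\E[h(1-P^2)\eta]$. The symbol of $P$ lies in $[0,1]$ and has $\mu$-integral $\kappa G(\kappa)$. Since $\cL(P+P^2)=\kappa(P^2-1)$, It\^o's formula gives
\begin{align*}
\E[hPh](s)+\kappa\,\E\int_0^s\Gamma'dr&=s\kappa G(\kappa),\\
\E[h(P+P^2)h](s)+2\kappa\,\E\int_0^s\Gamma\,dr&\le2s\kappa G(\kappa).
\end{align*}
As $0\le P^2\le P$, the assertions follow. $\Box$

\subsection{Convergence of the approximations}

\begin{Lemma}
\label{l3.2}
Let $\psi_n\to\psi$ be as in Definition \ref{d2.1}. The solutions $h_n(t,x)$ converge in $L^1(\Omega)$, locally uniformly in $t$, to a limit $h$ independent of the sequence. If $\psi$ has polynomial growth, a version of $h$ solves \eqref{e1.1} in the ordinary sense and satisfies \eqref{e3.2}.
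\end{Lemma}
{\bf Proof}. For $R>0$ let $F$ be odd with $F'(r)=\min\{1,(2-|r|/R)_+\}$, so that $|F''|\le1/R$. Put $\psi_n^F(r)=\int_0^rF'\,d\psi_n$. These functions are nondecreasing, uniformly bounded, and constant on each side of $[-2R,2R]$. They converge at every continuity point of $\psi$, as one sees by integrating by parts. For all $r,r'$,
$$
\big|F'(r)(\psi_n(r')-\psi_n(r))-(\psi_n^F(r')-\psi_n^F(r))\big|\le\frac1R(r'-r)(\psi_n(r')-\psi_n(r)).
$$
Hence, by It\^o's formula and \eqref{e3.3},
\begin{equation}
\label{e3.6}
dF(h_n)=\big(\cL\psi_n^F(h_n)+e_n\big)dt+F'(h_n)\,dB,\qquad\E\int_0^t|e_n|\,ds\le\frac{2Q(0)t}R.
\end{equation}
By Tanaka's formula the expected local times of $F(h_n)$ up to time $t$ are bounded, uniformly in $n$ and in the level. The occupation formula gives, for every $R$,
\begin{equation}
\label{e3.7}
\E\int_0^t1_E(h_n)\,ds\le K_{R,t}|E|\quad\mbox{for Borel sets }E\subset[-R,R].
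\end{equation}

We have $|F'(r)-F'(r')|^2\le|F'(r)^2-F'(r')^2|\le2R^{-1}|F(r)-F(r')|$. By the argument of Yamada and Watanabe \cite{YW}, It\^o's formula for $|F(h_n)-F(h_l)|$ thus has no local time term. The contribution of $\cL(\psi_l^F(h_n)-\psi_l^F(h_l))$ has nonpositive expectation, as in \eqref{e3.4}. Using $|r-F(r)|\le r^2/R$, \eqref{e3.2} and \eqref{e3.6}, we obtain
$$
\E|h_n-h_l|(t)\le\frac{6Q(0)t}R+2\sum_yp(y)\;\E\int_0^t|\psi_n^F-\psi_l^F|(h_n)\,ds.
$$
The last term tends to zero as $n,l\to\infty$, by \eqref{e3.7} with $2R$ in place of $R$. Letting $R\to\infty$ proves convergence. Interlacing two sequences shows that they have the same limit.

Bounds \eqref{e3.2} and \eqref{e3.7} pass to the limit, so $h$ spends no time at the discontinuities of $\psi$. Thus $\psi_n(h_n)\to\psi(h)$ in measure. If $\psi$ has polynomial growth and $\psi_n$ are its Yosida approximations, then by \eqref{e3.2} this convergence holds in $L^2(\Omega\times(0,t))$, and we can pass to the limit in the equation. $\Box$\medskip

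If $\psi_n\to\psi$, the integrals in \eqref{e2.1} converge for all but countably many $a$. They are strictly decreasing in $a$, so the corresponding numbers $A(t)$ converge as well. Adding $r/n$ to the Yosida approximations, we see that it suffices to prove \eqref{e2.2} for Lipschitz, strictly increasing $\psi$. We assume this for the rest of the section. We fix $t$ and set
$$
A=A(t),\qquad\omega=\omega(A),\qquad\kappa=\frac A{t\omega}.
$$
The integral in \eqref{e2.1} now equals $1$ at $a=A$. This means that
\begin{equation}
\label{e3.8}
G(\kappa)=A\omega,\qquad t\kappa G(\kappa)=A^2.
\end{equation}

\subsection{The upper bound}

Let $\phi(r)=\psi(\max\{-A,\min\{r,A\}\})$. Then $\psi-\phi$ is nondecreasing, $|\phi|\le\omega$, and
$$
r\phi(r)\ge\psi(A)(r_+-A)+|\psi(-A)|(r_--A),\qquad r\in\R.
$$
Since $P(h_\pm)=(P|h|\pm\bar h)/2$, it follows that
$$
\Gamma\ge P(h\phi(h))-\bar h\,P\phi(h)\ge\omega\Big(\frac12P|h|-A-\frac32|\bar h|\Big).
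$$
Therefore $M(s)\le2A+3\E|\bar h(s)|+2\E\Gamma(s)/\omega$. By Lemma \ref{l3.1} and \eqref{e3.8}, $\E|\bar h(s)|\le A$ for $s\le t$, and the average of $\E\Gamma$ over $[0,t]$ is at most $A\omega$. So $\overline M(t)\le7A$, and $M(t)\le14A$ by \eqref{e3.5}.

\subsection{The lower bound}

The local average of $h$ satisfies
\begin{equation}
\label{e3.9}
d\bar h=\kappa(\bar\eta-\eta)\,ds+P\,dB.
\end{equation}
We first bound its drift, whatever the growth of $\psi$, where $\bar h$ is small.

\begin{Lemma}
\label{l3.3}
For all $s\ge0$, $\ \E\int_0^s1_{\{|\bar h|\le A/2\}}|\eta-\bar\eta|\,dr\le7s\omega$.
\end{Lemma}
{\bf Proof}. Let $|\bar h(x)|\le A/2$. Considering the cases $|h(y)|>A$ and $|h(y)|\le A$, we see that
$$
(h(y)-\bar h(x))\,\eta(y)\ge\frac A2|\eta(y)|-A\omega\quad\mbox{for all }y.
$$
Averaging with respect to $\pi(y-x)$ gives $|\bar\eta|\le2\Gamma/A+2\omega$ at $x$. If $|h(x)|\le A$, then $|\eta-\bar\eta|\le\omega+|\bar\eta|$. If $h(x)>A$, then $\eta\ge0$, $h-\bar h\ge A/2$ and $(h-\bar h)(\eta-\bar\eta)\le\Gamma'$, so that $-|\bar\eta|\le\eta-\bar\eta\le2\Gamma'/A$. The case $h(x)<-A$ is symmetric. In all cases
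$$
|\eta-\bar\eta|\le3\omega+2(\Gamma+\Gamma')/A.
$$
Now apply Lemma \ref{l3.1} and \eqref{e3.8}. $\Box$\medskip

Next we construct the test process. Set
$$
a=A/32,\qquad\tau=2^{-14}t,\qquad\nu=\frac1{\kappa\tau},\qquad v=\tau\kappa G(\kappa)=2^{-14}A^2,
$$
and let $Y$ solve the following system with Lipschitz coefficients, driven by the same noise as $h$:
\begin{equation}
\label{e3.10}
dY=\nu\cL Y\,ds+\sigma(Y)\,dB,\qquad Y(0)=0,\qquad\sigma(y)=(1-|y|/a)_+.
\end{equation}
The pair $(h,Y)$ is stationary.

\begin{Lemma}
\label{l3.4}
We have $|Y|\le a$, and $\E|Y(s)|\le a/4$ for $s\le\tau$.
\end{Lemma}
{\bf Proof}. Apply It\^o's formula to the convex function $(|Y|-a)_+^4$. The second order term vanishes, and the drift has nonpositive expectation by \eqref{e3.1}. So $|Y|\le a$.

Let $g_r\ge0$ be the kernel of $e^{r\cL}$. We use the mild form of \eqref{e3.10}. Since $0\le\sigma\le1$ and $Q\ge0$, for $s\le\tau$ we have
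\begin{align*}
\E Y(s)^2&\le\int_0^\tau\sum_{x,y}g_{\nu r}(x)g_{\nu r}(y)Q(x-y)\,dr\\
&=\int\!\!\int_0^\tau e^{-2\nu r\lambda}\,dr\,d\mu\le\int\frac{\tau\,d\mu}{1+\nu\tau\lambda}=v=(a/4)^2.\qquad\Box
\end{align*}

Let $\Phi$ be the odd function with $\Phi'(r)=(1-2|r|/A)_+$. Then $|\Phi(r)|\le|r|$ and $|\Phi''|\le2/A$. We claim that
\begin{equation}
\label{e3.11}
\E|\cL\Phi(\bar h)|\le2\,\E|\cL\bar h|\le4\kappa\,\E|h|.
\end{equation}
Indeed $\Phi=\Phi_1-\Phi_2$, where $\Phi_1,\Phi_2$ are convex and $0\le\Phi_i'\le1$. By convexity, $\cL\Phi_i(\bar h)\ge\Phi_i'(\bar h)\cL\bar h\ge-(\cL\bar h)_-$. Both $\cL\Phi_i(\bar h)$ and $\cL\bar h$ have mean zero, so $\E|\cL\Phi_i(\bar h)|\le\E|\cL\bar h|$. The second inequality in \eqref{e3.11} follows from $\cL\bar h=\kappa(\bar h-h)$.\medskip

\noindent{\bf Proof of Theorem \ref{tA}} (concluded). At a given site, the covariation of $B$ and $PB$ grows at rate $\kappa G(\kappa)=v/\tau$. The quadratic variation of $PB$ grows at a rate $\beta\le v/\tau$. By \eqref{e3.9}, \eqref{e3.10}, It\^o's formula and the symmetry of $\cL$,
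\begin{align*}
\frac v\tau\int_0^\tau\E[\sigma(Y)\Phi'(\bar h)]\,ds={}&\E[Y\Phi(\bar h)](\tau)-\nu\int_0^\tau\E[Y\cL\Phi(\bar h)]\,ds\\
&+\kappa\int_0^\tau\E[Y\Phi'(\bar h)(\eta-\bar\eta)]\,ds-\frac\beta2\int_0^\tau\E[Y\Phi''(\bar h)]\,ds.
\end{align*}
Since $\sigma(Y)\Phi'(\bar h)\ge1-|Y|/a-2|\bar h|/A$, Lemma \ref{l3.4} shows that the left side is at least $v(3/4-2\overline M(\tau)/A)$.

On the right we use $|Y|\le a$. The first term is at most $2a\overline M(\tau)$, by \eqref{e3.5}. The second is at most $4a\nu\kappa\tau\overline M(\tau)=4a\overline M(\tau)$, by \eqref{e3.11}. The third is at most $7a\kappa\tau\omega=7v/32$, by Lemma \ref{l3.3} and \eqref{e3.8}. The fourth is at most $av/A=v/32$. Altogether,
$$
\frac v2\le\Big(6a+\frac{2v}A\Big)\overline M(\tau)\le\frac A4\,\overline M(\tau).
$$
Thus $\overline M(\tau)\ge2^{-13}A$ and $\overline M(t)\ge2^{-14}\overline M(\tau)\ge2^{-27}A$. This proves \eqref{e2.2}.

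Finally, let $\psi$ be any nonconstant function satisfying $(H_3)$. If $\omega(a)>0$, the integral in \eqref{e2.1} increases to $(a\omega(a))^{-1}\int\lambda^{-1}d\mu$ as $t\to\infty$. Since $a\omega(a)\to\infty$, the function $A(t)$ is bounded exactly when $\int\lambda^{-1}d\mu<\infty$. $\Box$

\section{Proof of Theorem \ref{tB}}

\subsection{Uniqueness}

We compare an arbitrary solution $(X,\eta)$ with a regular process built from $W$ alone. Let $\psi_n$ be the Yosida approximations of $\Psi$ and let $\Pi=n(n-\Delta)^{-1}$ on $\R^d$. For fixed $\delta$, solve
$$
Y=W^\delta+\Delta\Pi\Theta,\qquad\Theta(t)=\int_0^t\theta\,ds,\qquad\theta=\psi_n(Y).
$$
Since $\Delta\Pi=n(\Pi-1)$, this is \eqref{e1.1} with an integral in place of the sum. Picard iteration and the proof of \eqref{e3.2} apply unchanged. So all moments of $Y$ and $\theta$ are bounded uniformly in $n$, locally in time.

By stationarity we may integrate by parts under the expectation. All products below are integrable, because $\eta^\delta$ and its space derivatives are in $L^q$ and the kernel of $\Pi$ is in $W^{1,1}$. We get
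$$
\E\int_0^t\big(\eta^\delta(Y-W^\delta)+(X^\delta-W^\delta)\Pi\theta\big)ds=-\E[\nabla V^\delta\cdot\nabla\Pi\Theta](t)
$$
and, since $\Pi^2\le\Pi$,
$$
\E\int_0^t\theta(Y-W^\delta)\,ds=\frac12\E[\Theta\,\Delta\Pi\Theta](t)\le-\frac12\E|\nabla\Pi\Theta(t)|^2.
$$
By Jensen's inequality and $j^*\le j_n^*$ we have $\E j^*(\Pi\theta)\le\E[\theta Y-j_n(Y)]$. Hence, by \eqref{e1.4},
$$
\E[\eta^\delta Y+X^\delta\Pi\theta]\le\E\big[j(X^\delta)+j^*(\eta^\delta)+\theta Y+(j-j_n)(Y)\big].
$$
The three relations combine to give
\begin{equation}
\label{e4.1}
\frac12\E|\nabla V^\delta-\nabla\Pi\Theta|^2(t)\le I_\delta(t)+\E\int_0^t\big((j-j_n)(Y)+\theta(1-\Pi)W^\delta\big)ds.
\end{equation}
The last term does not involve $X$, and it tends to zero as $n\to\infty$. Choose $n=n(\delta)$ so that it is at most $\delta$, and let $\delta\to0$. For $\varphi\in C_c^\infty(\R^d)$ we obtain
$$
\langle X(t)-W(t),\varphi\rangle=-\lim_{\delta\to0}\langle\nabla\Pi\Theta(t),\nabla\varphi\rangle\quad\mbox{in probability}.
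$$
The right side is a functional of $W|_{[0,t]}$ which is the same for all solutions. So there is a measurable nonanticipating map $\mathcal S_\Psi$ such that every solution, on any probability space, equals $\mathcal S_\Psi(W)$.

\subsection{A-priori estimates for lattice approximations}

Let $\eps=\eps_n\to0$. We identify functions on $\eps\Z^d$ with functions on $\R^d$ which are constant on the cells $\eps(x+[0,1)^d)$. Let $\nabla_\eps$ and $\Delta_\eps$ be the difference gradient and Laplacian. The symbol of $-\Delta_\eps$ is $\lambda(k)=4\eps^{-2}\sum_i\sin^2(\eps k_i/2)$. Let $X_n$ solve \eqref{e1.1} on $\eps\Z^d$ with $\cL=\Delta_\eps$, a nonlinearity $\psi_n$ and a homogeneous noise $W_n$, whose covariance may have either sign. Denote by $G_n$ the corresponding function $G$. We assume that
\begin{equation}
\label{e4.2}
\begin{array}{l}
|\psi_n(r)|\le K(1+|r|^N),\qquad\psi_n\to\Psi,\qquad\lim_{\kappa\to\infty}\sup_nG_n(\kappa)=0,\\[2mm]
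\E\langle W_n(1),\varphi\rangle^2\to\E\langle W(1),\varphi\rangle^2\quad\mbox{for all }\varphi\in C_c^\infty(\R^d).
\end{array}
\end{equation}
Since $G_n(1)\le\kappa G_n(\kappa)$ for $\kappa\ge1$, the numbers $G_n(1)$ are bounded.

For a stationary lattice field $f$ put $\cE(f)=\E|\nabla_\eps f|^2$ and $\|f\|_{-1}^2=\int\lambda^{-1}dm_f$. Summation by parts gives
\begin{equation}
\label{e4.3}
\E\langle f,\varphi\rangle^2\le K\|\varphi\|_{W^{1,1}}^2\int\frac{dm_f}{1+\lambda}.
\end{equation}
For $\eps\le\delta$ let $S_\delta f$ be the field of cell averages of $(f^\delta)^\delta$. Then $S_\delta$ is convolution with an even lattice probability of range at most $K\delta$. Its symbol therefore differs from $1$ by at most $K\min\{1,\delta\lambda^{1/2}\}$. With $P$ as in Section 3, it follows that
\begin{equation}
\label{e4.4}
\|(1-P)f\|_{-1}^2\le\int\frac{dm_f}{\kappa+\lambda},\qquad\|(1-S_\delta)f\|_{-1}^2\le K\int\frac{dm_f}{\delta^{-2}+\lambda}.
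\end{equation}

Put $\eta_n=\psi_n(X_n)$ and $V_n(t)=\int_0^t\eta_n\,ds$. Multiplying $X_n=W_n+\Delta_\eps V_n$ by $\eta_n$, we get
\begin{equation}
\label{e4.5}
\frac12\cE(V_n(t))+\E\int_0^tX_n\eta_n\,ds=\E\int_0^t\eta_nW_n\,ds.
\end{equation}
Let $S$ be $P$ or $S_\delta$. Since $\eta_n$ is adapted and $W_n$ is a martingale,
\begin{equation}
\label{e4.6}
\begin{aligned}
\E\int_0^t\eta_n(1-S)W_n\,ds&=\E[V_n(t)(1-S)W_n(t)]\\
&\le\cE(V_n(t))^{1/2}\,\|(1-S)W_n(t)\|_{-1}.
\end{aligned}
\end{equation}
Take $S=P$ with $\kappa=1$. The Gaussian variable $PW_n(s)$ has variance at most $sG_n(1)$. According as $|X_n|$ exceeds $2|PW_n|$ or not, $\eta_nPW_n$ is at most $X_n\eta_n/2$ or $K(1+|PW_n|^{N+1})$. Also $|\eta_n|^q\le K(1+X_n\eta_n)$ for $q=1+1/N$. So \eqref{e4.4}--\eqref{e4.6} give, uniformly in $n$,
\begin{equation}
\label{e4.7}
\cE(V_n(t))+\E\int_0^t\big(X_n\eta_n+|\eta_n|^q\big)ds\le K_t.
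\end{equation}

\subsection{Convergence for $\eps\to0$}

\begin{Proposition}
\label{p4.1}
Under $(H_4)$ and \eqref{e4.2}, the pair $(X_n,W_n)$ converges in law in $C([0,\infty);\cH)^2$ to $(X,W)$, where $X=\mathcal S_\Psi(W)$ is a solution with the properties stated in Theorem \ref{tB}.
\end{Proposition}
{\bf Proof}. On a ball the embedding of $H_0^{d+2}$ in $H^1$ is Hilbert--Schmidt. So by \eqref{e4.3} and Kolmogorov's criterion the Gaussian processes $W_n$ are tight in $C([0,\infty);\cH)$, and they converge in law to $W$. By \eqref{e4.7}, $V_n$ is bounded in probability in $W^{1,q}(0,t;L^q)$ on every ball. Hence it is tight in $C([0,\infty);H_{loc}^{-d-1})$, and $X_n=W_n+\Delta_\eps V_n$ is tight too.

Translate all fields by an independent vector, uniformly distributed in a cell. This does not affect the limits, and it makes the fields stationary under all of $\R^d$. We then have $\E[\eta_n^\delta W_n^\delta]=\E[\eta_nS_\delta W_n]$. Use $X_n\eta_n=j_n(X_n)+j_n^*(\eta_n)$, Jensen's inequality and \eqref{e4.4}--\eqref{e4.7}. For $\eps\le\delta$ we find
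\begin{equation}
\label{e4.8}
\begin{aligned}
&\frac12\E|\nabla_\eps V_n^\delta(t)|^2+\E\int_0^t\big(j_n(X_n^\delta)+j_n^*(\eta_n^\delta)-\eta_n^\delta W_n^\delta\big)ds\\
&\qquad\le\E\int_0^t\eta_n(1-S_\delta)W_n\,ds\le K_t\,G_n(\delta^{-2})^{1/2}.
\end{aligned}
\end{equation}

Pass to a subsequence and use Skorokhod's representation, so that $(V_n,W_n)\to(V,W)$ almost surely. The limit is stationary, and by \eqref{e4.7} $V=\int_0^\cdot\eta\,ds$ with $\eta$ in $L^q$ as required. Put $X=W+\Delta V$. At $x=0$ the processes $X_n^\delta$, $W_n^\delta$ and $\nabla_\eps V_n^\delta$ converge uniformly on $[0,t]$. If $Z_n\to Z$ uniformly on $[0,t]$, with $Z$ continuous, then pathwise
\begin{equation}
\label{e4.9}
\int_0^t\big(j(Z)+j^*(\eta^\delta)-Z\eta^\delta\big)ds\le\liminf_n\int_0^t\big(j_n(Z_n)+j_n^*(\eta_n^\delta)-Z_n\eta_n^\delta\big)ds.
\end{equation}
Indeed $j_n^*(y)\ge|y|^q/K-K$. So along any subsequence on which the right side is bounded, $\eta_n^\delta\to\eta^\delta$ weakly in $L^q(0,t)$. One concludes by using $j_n^*(\eta_n^\delta)\ge\phi\,\eta_n^\delta-j_n(\phi)$ and taking the supremum over bounded functions $\phi$ of $s$.

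Both integrands in \eqref{e4.9} are nonnegative. We take $Z_n=W_n^\delta$, for which $\E\int_0^tj_n(Z_n)ds\to\E\int_0^tj(Z)ds$ by the Gaussian moment bounds. Fatou's lemma and \eqref{e4.8} give $I_\delta(t)\le K_t\sup_nG_n(\delta^{-2})^{1/2}$. So $X$ is a solution. By Subsection 4.1, $X=\mathcal S_\Psi(W)$, and therefore the whole sequence converges.

Suppose now that $\Psi$ is onto. Then $j$ is superlinear, and $\E\int_0^tj(X^\delta)ds\le K_t$ by \eqref{e4.7}. By the Dunford--Pettis theorem $X$ is a locally integrable function. As in \eqref{e4.5}, the left side of \eqref{e4.8} equals $\E\int_0^t(j_n(X_n^\delta)+j_n^*(\eta_n^\delta)-X_n^\delta\eta_n^\delta)ds$. We apply \eqref{e4.9} with $Z_n=X_n^\delta$ and then let $\delta\to0$. Fatou's lemma and \eqref{e1.4} give $\eta\in\Psi(X)$ a.e.

Finally, by convexity all these properties persist if $\eta$ is replaced by $\E[\eta\,|\,W]$. So the solution exists on any probability space carrying $W$. $\Box$\medskip

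\noindent{\bf Proof of Theorem \ref{tB}} (concluded). It remains to exhibit one sequence satisfying \eqref{e4.2}. Take $\eps=1/n$, the Yosida approximations $\psi_n$, and let $W_n$ consist of the cell averages of $W$. The function $\chi(k)=\prod_i\big(\frac{\sin(\eps k_i/2)}{\eps k_i/2}\big)^2$ satisfies $\chi\le1$ and $|k|^2\chi\le\lambda$ on $\R^d$. Hence
$$
G_n(\kappa)=\int\frac{\chi\,d\mu_W}{\kappa+\lambda}\le G_W(\kappa):=\int\frac{\mu_W(dk)}{\kappa+|k|^2},
$$
which tends to zero as $\kappa\to\infty$. The cell averages of $\varphi\in C_c^\infty$ converge to $\varphi$ in $L^1$, and their Fourier transforms are bounded by $K/(1+|k|)$. So $\langle W_n(t),\varphi\rangle\to\langle W(t),\varphi\rangle$ in $L^2(\Omega)$, and \eqref{e4.2} holds. $\Box$\medskip

We call this sequence the {\em standard approximation}. For it, $(X_n,W)$ converges in law to $(\mathcal S_\Psi(W),W)$. By Lusin's theorem applied to $\mathcal S_\Psi$, this implies that $X_n\to\mathcal S_\Psi(W)$ in probability.

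\section{Proof of Theorem \ref{tC}}

The necessity of the conditions in (ii) rests on the fact that the law of $X$ determines $\Psi$ up to a constant. In the next two lemmas $W$ is as in $(H_5)$, $\Psi$ is any graph as in $(H_4)$, $X=\mathcal S_\Psi(W)$, and $X_n$ is the standard approximation.

\subsection{Identification of the noise and of the graph}

\begin{Lemma}
\label{l5.1}
The law of $(X,W)$ is determined by the law of $X$, by a rule which does not involve $\Psi$. If $X$ is Gaussian, so is $(X,W)$.
\end{Lemma}
{\bf Proof}. Fix $s<t$. We first show that $X(t)$ is a function of $X(s)$ and of the increments of $W$ after time $s$. Let $\tilde W|_{[0,s]}$ be a conditionally independent copy of $W|_{[0,s]}$ given $X(s)$. Let $W$ and $\tilde W$ have the same increments after $s$, independent of both pasts. The pair $(W,\tilde W)$ is stationary, and $\tilde X=\mathcal S_\Psi(\tilde W)$ satisfies $\tilde X(s)=X(s)$.

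Put $D=X_n(s)-\tilde X_n(s)$. As $n\to\infty$, $S_\delta D$ tends to zero in probability. It is bounded in $L^q$ by \eqref{e4.7}, so $\E|S_\delta D|\to0$. By \eqref{e4.4} and Lemma \ref{l3.1} with $\kappa=\delta^{-2}$,
$$
\|(1-S_\delta)D\|_{-1}^2\le KsG_W(\delta^{-2}).
$$
Let $Z$ be the lattice solution started at time $s$ from $\tilde X_n(s)+S_\delta D$. By \eqref{e3.4}, $\E|Z-\tilde X_n|(t)\le\E|S_\delta D|$. Moreover
$$
\frac12\frac d{dt}\|X_n-Z\|_{-1}^2=-\E[(X_n-Z)(\psi_n(X_n)-\psi_n(Z))]\le0,
$$
so $\|X_n-Z\|_{-1}^2(t)\le KsG_W(\delta^{-2})$. Using \eqref{e4.3}, let $n\to\infty$ and then $\delta\to0$. We get $X(t)=\tilde X(t)$. These two variables are conditionally independent given $X(s)$ and the later increments, which proves the claim.

Let $\mathcal F_s$ be the filtration of $W$. It follows that $\E[\langle X(t),\varphi\rangle|\mathcal F_s]=\E[\langle X(t),\varphi\rangle|X(s)]$. The process $\langle X-W,\varphi\rangle$ is adapted and absolutely continuous, with integrable derivative. Such a process is the limit in $L^1$, along partitions with mesh tending to zero, of the sums of its conditionally expected increments. (For a bounded derivative the error is a sum of small martingale differences, and the general case follows by truncation.) Thus
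$$
\langle W(t),\varphi\rangle=\langle X(t),\varphi\rangle-\lim\sum_i\E\big[\langle X(t_{i+1})-X(t_i),\varphi\rangle\,\big|\,X(t_i)\big].
$$
This formula involves only $X$ and its law. If $X$ is Gaussian, the conditional expectations are affine in $X$. $\Box$\medskip

Next we read off $\Psi$ from the response to a short pulse. Let $v,\varphi$ be smooth functions on $\T^d=\R^d/\Z^d$, with $v\ne0$ a.e. Fix a nonnegative $\zeta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. For integers $R\ge1$ put $\zeta_R=R^{-d}\zeta(\cdot/R)$, so that $\int f\zeta_R=\int_{\T^d}f$ for periodic $f$. Let $v_R$ be the product of $v$ and a smooth compactly supported cutoff, with values in $[0,1]$ and equal to $1$ on $[-2R,2R]^d$.

For $\tau\in(0,1]$ let $\mathcal Z$ be the Cameron--Martin density of the law of $W(t)+(t\wedge\tau)v_R/\tau$ with respect to that of $W$. It exists because $\mu_W(dk)$ is a multiple of $|k|^{\gamma-d}dk$ and $v_R\in C_c^\infty$. The number
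$$
\Lambda_{\tau,R}(v)=\E\big[\mathcal Z\,\langle X(\tau),\varphi\zeta_R\rangle\big]
$$
depends only on the law of $(X,W)$.

\begin{Lemma}
\label{l5.2}
We have
\begin{equation}
\label{e5.1}
\lim_{\tau\to0}\lim_{R\to\infty}\frac1\tau\Big(\Lambda_{\tau,R}(v)-\int_{\T^d}v\varphi\Big)=\int_{\T^d}\frac{j(v)}v\,\Delta\varphi.
\end{equation}
\end{Lemma}
{\bf Proof}. For a bounded function $w$ with cell averages $w_n$, let $X_n^w$ be the lattice solution on $[0,\tau]$ driven by $W_n(t)+tw_n/\tau$, and let $\eta_n^w=\psi_n(X_n^w)$.

First let $w$ be periodic, and let $\bar\E$ denote expectation combined with the average over a period. Relations \eqref{e4.5} and \eqref{e4.6} hold with $\bar\E$, and with $X_n^w-tw_n/\tau$ in place of $X_n$. Take $S=P$ with $\kappa=1/\tau$, and put $b=G_W(1/\tau)$. Then $PW_n(t)$ has variance at most $b$ for $t\le\tau$, and we obtain
\begin{equation}
\label{e5.2}
\frac1\tau\,\bar\E\int_0^\tau\Big(X_n^w-\frac t\tau w_n\Big)\eta_n^w\,dt\le\frac b2+Kb^{1/2}\Big(\frac1\tau\,\bar\E\int_0^\tau|\eta_n^w|^qdt\Big)^{1/q}.
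\end{equation}
Since $|\eta_n^w|^q\le K(1+X_n^w\eta_n^w)$, it follows that $\bar\E\int_0^\tau|\eta_n^w|^qdt\le K\tau$. We apply this to the constants $w=\pm\|v\|_\infty$. By the comparison principle for the lattice equation, $X_n^w$ is nondecreasing in $w$. Therefore
\begin{equation}
\label{e5.3}
\sup_x\,\E\int_0^\tau|\eta_n^w(t,x)|^q\,dt\le K\tau\quad\mbox{whenever }|w|\le\|v\|_\infty.
\end{equation}

Convergence in probability is preserved by the Cameron--Martin shift, and \eqref{e5.3} gives uniform integrability. So $\Lambda_{\tau,R}(v)=\lim_n\E\langle X_n^{v_R}(\tau),\varphi\zeta_R\rangle$. The two forcings $v$ and $v_R$ agree near the support of $\zeta_R$, and $\|\Delta_\eps\zeta_R\|_{L^1}\le KR^{-2}$. By \eqref{e3.4} and \eqref{e5.3},
$$
\E\langle|X_n^{v_R}-X_n^v|(\tau),\zeta_R\rangle\le K\tau R^{-2}.
$$
For $s\in[0,1]$ define the periodic functions
$$
y(s)=\E\,\eta_n^v(s\tau,\cdot),\qquad u(s)=\E X_n^v(s\tau,\cdot)=sv_n+\tau\Delta_\eps\int_0^sy\,dr.
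$$
Since $\langle u(1),\varphi\zeta_R\rangle$ does not depend on $R$, the inner limit in \eqref{e5.1} exists and equals $\lim_n\int_0^1\!\int_{\T^d}y\,\Delta_\eps\varphi$.

Now let $\tau\to0$ and $n\to\infty$ along arbitrary sequences. By \eqref{e5.3}, along a subsequence $y$ converges weakly in $L^q((0,1)\times\T^d)$ to some $y_0$. By \eqref{e1.4}, Jensen's inequality and \eqref{e5.2},
$$
\limsup\int_0^1\!\!\int_{\T^d}\big(j_n(u)+j_n^*(y)-sv_ny\big)\le0.
$$
For each $\delta$ we have $\int j_n(u)\ge\int j_n(u^\delta)$, and $u^\delta\to sv^\delta$ uniformly. The term $j_n^*(y)$ is treated as in \eqref{e4.9}. Letting $\delta\to0$ last, we find
$$
\int_0^1\!\!\int_{\T^d}\big(j(sv)+j^*(y_0)-svy_0\big)\le0.
$$
So $y_0\in\Psi(sv)$ a.e., and $\int_0^1y_0\,ds=j(v)/v$. This proves \eqref{e5.1}. $\Box$\medskip

Suppose that two graphs, with potentials $j$ and $\tilde j$, give solutions with the same law. By the two lemmas $(j-\tilde j)(v)/v$ is harmonic on $\T^d$, hence constant. Taking $v=r\sin2\pi x_1$ with $r$ arbitrarily large, we see that $j-\tilde j$ is linear. Together with the observation after Definition \ref{d2.3}, this shows that
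\begin{equation}
\label{e5.4}
\mathcal S_\Psi(W)\stackrel{\rm law}{=}\mathcal S_{\tilde\Psi}(W)\quad\Longleftrightarrow\quad\Psi\mbox{ and }\tilde\Psi\mbox{ differ by a constant}.
\end{equation}

\subsection{Scaling limits}

By \eqref{e2.4}, $X_a$ solves the lattice equation with mesh $\eps=1/\ell_a\to0$, with nonlinearity and noise
$$
\psi_a(r)=\psi(ar)/\omega(a),\qquad W_a(t,x)=a^{-1}B(T_at,\lfloor\ell_ax\rfloor).
$$
We check \eqref{e4.2}. The doubling condition gives $|\psi_a(r)|\le K(1+|r|^N)$ for large $a$. The covariance of $W_a(1)$ is $\ell_a^\gamma Q(\lfloor\ell_ax\rfloor-\lfloor\ell_ay\rfloor)$, which converges to that of $W(1)$ in the sense of distributions. The heat kernel on $\Z^d$ satisfies $g_s\le Ks^{-d/2}$. Hence $\sum_xg_s(x)Q(x)\le Ks^{-\gamma/2}$; in case (b) one splits the sum at $|x|=\sqrt s$. So the function $G$ of the rescaled system satisfies
$$
G_a(\kappa)=\int_0^\infty e^{-\kappa s}\ell_a^\gamma\sum_xg_{s\ell_a^2}(x)Q(x)\,ds\le K\kappa^{\gamma/2-1}.
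$$
By Helly's theorem every sequence $a\to\infty$ has a subsequence along which $\psi_a$ converges to a graph $\Psi$. Along it, $X_a\to\mathcal S_\Psi(W)$ in law by Proposition \ref{p4.1}.\medskip

\noindent{\bf Proof of (i)}. By doubling, every large time has the form $T_at$ with $a$ large and $1\le t\le t_0$, where $t_0$ is fixed. For $r\ge t_0$, the integral in \eqref{e2.1} at time $T_at$ and height $ra$ is at most $G_a(1)/r$. So $A(T_at)\le Ka$. On the other hand, by \eqref{e4.7}, for each $\delta$ and all large $a$,
$$
\E|X_a(t)|\ge\E|W_a^\delta(t,0)|-\E|\Delta_\eps V_a^\delta(t,0)|\ge K^{-1}\delta^{-\gamma/2}-K\delta^{-2},
$$
with $K$ independent of $\delta$. For a large fixed $\delta$ the right side is positive. Thus $\E|h(T_at)|\ge a/K$. With Theorem \ref{tA} this proves (i).\medskip

\noindent{\bf Proof of (ii)}. By \eqref{e5.4}, $X_a$ converges if and only if all limit points $\Psi$ of $\psi_a$ agree up to constants. Suppose they do. Then $\omega(ra)/\omega(a)\to\Psi(r)-\Psi(-r)$ for all but countably many $r>0$, and the limit lies in $[1,\infty)$ for $r>1$. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, a positive finite limit for a set of $r$ of positive measure implies regular variation. The index $m$ is nonnegative because $\omega$ is nondecreasing.

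Now suppose only that $\omega$ is regularly varying of index $m$. Every limit point then satisfies $\Psi(r)-\Psi(-r)=r^m$ for $r>0$, and both $\Psi(r)$ and $-\Psi(-r)$ are nonnegative and nondecreasing. If $m=0$, both are constant. So every limit point equals $\frac12{\rm sign}$ up to a constant, and $X_a$ converges. If $m>0$, every limit point is continuous and vanishes at $0$. Two of them then agree up to a constant only if they are equal. So $X_a$ converges if and only if $\psi_a$ does. For $r>0$,
$$
\psi_a(r)=\frac{\psi(ra)}{\omega(ra)}\,\frac{\omega(ra)}{\omega(a)},\qquad\psi_a(-r)=\psi_a(r)-\frac{\omega(ra)}{\omega(a)}.
$$
Hence $\psi_a$ converges exactly when $\psi(a)/\omega(a)$ has a limit $c$, and its limit is then given by \eqref{e2.5}.\medskip

\noindent{\bf Proof of (iii)}. For $r>0$ we have $rX_{ra}(t,x)=X_a(tT_{ra}/T_a,\,x\ell_{ra}/\ell_a)$. Take $r=b^\alpha$. By regular variation $\ell_{ra}/\ell_a\to b$ and $T_{ra}/T_a\to b^z$, and it suffices to let $a\to\infty$.\medskip

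\noindent{\bf Proof of (iv)}. The laws are different by \eqref{e5.4}. If $m=1$ and $c=1/2$, the standard approximation is linear, so $X$ is Gaussian. Conversely, let $X$ be Gaussian. By Lemma \ref{l5.1} the centred pair $(X,W)$ is Gaussian, so $\Lambda_{\tau,R}(v)$ is linear in $v$. For the graphs \eqref{e2.5}, $j(v)/v=\Psi(v)/(m+1)$. By Lemma \ref{l5.2} with $v=\sin2\pi x_1$, the function $\Psi(rv)-r\Psi(v)$ is a.e. constant for each $r\ne0$. The choice $r=2$ gives $m=1$, and then $r=-1$ gives $c=1/2$. $\Box$

\end{document}
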